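\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[4]

\let\pa=\partial
\let\f=\frac
\let\wh=\widehat
\let\D=\Delta
\let\na=\nabla
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Sp{{\mathbb S^2}}
\def\cK{{\mathcal K}}
\def\cS{{\mathcal S}}
\def\h{{\rm h}}
\def\Id{{\rm Id}}
\def\eqdef{\buildrel\hbox{\footnotesize def}\over =}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}

\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title[One derivative of one velocity component]
{Regularity of $3$-D Navier-Stokes system via a unidirectional derivative of one velocity component}
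\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a finite energy strong solution of the 3-D Navier-Stokes system cannot blow up as long as a single entry $\pa_iu^j$ of the velocity gradient, diagonal or not, stays bounded in $L^r$ for some $r>\f32$. The exponent $\f32$ is the scaling invariant one; the one-entry criteria of Cao and Titi require $r>2$ for a diagonal entry and $r>3$ for the others. More generally, it suffices that one entry belongs to $L^q_t(L^r)$ with $\f1q+\f1r<\f23$, or that one velocity component stays bounded in $\dot B^{-s}_{\infty,\infty}$ for some $s\in\,]0,1[$. The proof is based on an almost monotonicity formula for the scaled local energy, which we derive from the equation of one component.
\end{abstract}

\maketitle

\noindent{\sl Keywords:} Navier-Stokes system, regularity criteria, unidirectional derivative, monotonicity formula

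\vskip 0.2cm
\noindent{\sl AMS Subject Classification (2020):} 35Q30, 76D03, 35B65

\section{Introduction}

This paper is concerned with the regularity of solutions to the $3$-D Navier-Stokes system
\begin{equation*}
(NS)\quad \left\{\begin{array}{l}
\pa_t u+u\cdot\na u-\D u=-\na p,\qquad (t,x)\in\R^+\times\R^3,\\
\dive u=0,\\
u|_{t=0}=u_0,
\end{array}\right.
\end{equation*}
with velocity $u=(u^1,u^2,u^3)$ and pressure $p$. A solenoidal field $u_0\in H^1$ generates a unique maximal solution $u\in C([0,T^\ast[\,;H^1)\cap L^2_{\rm loc}([0,T^\ast[\,;H^2)$. This solution is smooth for positive times, and it is unbounded near $T^\ast$ if $T^\ast$ is finite.

The system is invariant under the transformation
\begin{equation}\label{scaling}
\cS_\lambda u(t,x)\eqdef\lambda u(\lambda^2t,\lambda x),
\end{equation}
which preserves the norm of $\na u$ in $L^q_t(L^r)$ exactly when
\begin{equation}\label{critical}
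\f2q+\f3r=2.
\end{equation}
Beir\~ao da Veiga \cite{BdV} showed that such a bound on the whole gradient, with $r>\f32$, prevents blow-up.

Since two-dimensional flows are regular, one expects that much less is needed. At the level of the initial data, Chemin and Gallagher \cite{CG10} obtained global solutions for large data varying slowly in one direction. Liu and Zhang \cite{LZ} only required $\pa_3u_0$ to be small in terms of other norms of $u_0$, and Liu, Paicu and Zhang \cite{LPZ} proved a result of this kind without vertical viscosity. As is stressed in \cite{LPZ}, the argument of \cite{LZ} ends with a criterion of Chemin and Zhang \cite[Theorem 1.5]{CZ}, which involves all nine entries $\pa_iu^j$. Behind these works lies the following question: which part of $\na u$ has to be controlled in order to rule out singularities?

For a whole row or a whole column of $\na u$, there are answers at, or arbitrarily close to, the scaling of the system. After the first one-component criterion of Neustupa and Penel \cite{NP}, it was proved in \cite{CZ,CZZ,HLLZ} that $u^3\in L^q_t(\dot H^{\f12+\f2q})$ suffices for $2\leq q<\infty$; see \cite{CGZ} for a study of the case $q=\infty$. Chae and Wolf \cite{CW} treated $u^3\in L^q_t(L^r)$ with $\f2q+\f3r<1$; see also \cite{WWZ}. Criteria on $\pa_3u$ along a part of the line \eqref{critical} can be found in \cite{KZ,CFZ}.

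For a single entry, much less is known. Following Zhou and Pokorn\'y \cite{ZP}, Cao and Titi proved:

\begin{thm}[\cite{CT}]\label{thmCT}
{\sl If $T^\ast<\infty$, then $\pa_iu^j\notin L^q(]0,T^\ast[\,;L^r)$ whenever
$$
i=j,\quad r>2,\quad \f2q+\f3r<\f34+\f3{2r},\qquad\hbox{or}\qquad
i\neq j,\quad r>3,\quad \f2q+\f3r<\f12+\f3{2r}.
$$}
\end{thm}

This result has been refined several times, see for instance \cite{FQ}. All the refinements in the spaces $L^q_t(L^r)$ that we know of stay at a positive distance from the line \eqref{critical}. The reason is that the hypothesis is interpolated with the kinetic energy, which is supercritical.

Our main result closes this gap for bounds that are uniform in time. We state it with the norm $\|a\|_{L^r_{\rm ul}}\eqdef\sup_{x}\|a\|_{L^r(B_1(x))}$, which is weaker than that of $L^r$.

\begin{thm}\label{thmmain}
{\sl Let $u$ be the maximal solution of $(NS)$ with solenoidal data $u_0\in H^1$. Let $i,j\in\{1,2,3\}$, and let $q,r\in[1,\infty]$ satisfy
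\begin{equation}\label{range}
\f1q+\f1r<\f23.
\end{equation}
If $T^\ast<\infty$, then $\pa_iu^j\notin L^q(]T_0,T^\ast[\,;L^r_{\rm ul})$ for any $T_0<T^\ast$. In particular,
$$
\limsup_{t\to T^\ast}\|\pa_iu^j(t)\|_{L^r_{\rm ul}}=\infty\quad\hbox{for each of the nine entries and every }\ r>\f32.
$$}
\end{thm}

The same proof gives a one-component criterion in Besov spaces of negative index. Here the scaling invariant space for $q=\infty$ would be $\dot B^{-1}_{\infty,\infty}$.

\begin{thm}\label{thmbesov}
{\sl Let $u$ be as in Theorem \ref{thmmain}, let $j\in\{1,2,3\}$, and let $s>0$ and $q\in[1,\infty]$ satisfy $s+\f3q<1$. If $T^\ast<\infty$, then $u^j\notin L^q(]T_0,T^\ast[\,;\dot B^{-s}_{\infty,\infty})$ for any $T_0<T^\ast$.}
\end{thm}

\begin{col}\label{col}
{\sl Let $u$ be a Leray weak solution of $(NS)$ with $u_0\in L^2$, which satisfies the energy inequality starting from almost every time. If one entry $\pa_iu^j$ belongs to $L^q(]0,T[\,;L^r)$ with \eqref{range}, then $u$ is smooth on $]0,T]\times\R^3$.}
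\end{col}

\begin{rmk}
Let us comment on these statements.
\begin{itemize}
\item[(a)] The conditions of Theorem \ref{thmCT} imply $\f1q+\f1r<\f12$ if $i=j$, and $\f1q+\f1r<\f13$ if $i\neq j$. Hence \eqref{range} contains both. For example, when $q=r$ they read $r>\f{14}3$ and $r>7$, whereas \eqref{range} reads $r>3$.

\item[(b)] For $q=\infty$, both theorems are optimal with respect to scaling, up to the endpoint. A criterion with $r<\f32$ or $s>1$ would be supercritical, and none is known even for the whole velocity field.

\item[(c)] We reach neither the endpoint $(q,r)=(\infty,\f32)$ nor, for finite $q$, the whole range $\f2q+\f3r<2$. The vertical viscosity is used in Lemma \ref{lemenergy}, so the anisotropic system of \cite{LPZ} is not covered.

\item[(d)] The heart of the proof is the bound $\sup_{t,x,\rho}\rho^{-1}\int_{B_\rho(x)}|u(t)|^2<\infty$. The idea of controlling this quantity by testing the momentum flux against a positive kernel is due to Seregin and \v Sver\'ak \cite{SS}, who assumed a one-sided bound on the pressure. It is close in spirit to Allard's monotonicity formula \cite{Allard}. Integrals of $u\otimes u$ over planes were used for steady Euler flows in \cite{NV}. Our last step, by compactness, follows the scheme of \cite{KRZ}. What we add is a positive kernel that only sees one entry of $\na u$, and a way of combining it with the local energy balance.
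\end{itemize}
\end{rmk}

\noindent{\bf Notations:} We write $a\lesssim b$ for $a\leq Cb$. The canonical basis of $\R^3$ is $(e_1,e_2,e_3)$, and $x_\h=(x_1,x_2)$. We set $B_\rho=B_\rho(0)$ and $Q_\rho=\,]-\rho^2,0[\,\times B_\rho$. For symmetric matrices, $A:B=\tr(AB)$, and inequalities are meant in the sense of quadratic forms. For a kernel $F$ on $\R$ or on $\R^3$, we put
$$
F_\ell\eqdef\ell^{-1}F(\cdot/\ell),
$$
with the same power of $\ell$ in both dimensions. Finally, $\omega(x)\eqdef(1+|x|)^{-2}$.

\section{Littlewood-Paley theory and plane waves}\label{secLP}

In this section $e$ stands for either $e_1$ or $e_3$. For $n\in\Sp$, let
$$
v(n)\eqdef e_3-2n_3n
$$
be the mirror image of $e_3$ in the plane $n^\perp$. Every symmetric matrix $S$ satisfies
\begin{equation}\label{reflection}
S:\bigl(v(n)\otimes v(n)\bigr)=S_{33}-4n_3\,(e_3-n_3n)\cdot Sn.
\end{equation}
The left-hand side is nonnegative when $S\geq0$. On the right-hand side, $(e_3-n_3n)\cdot Sn$ is the expression which appears in the Fourier transform of the equation for $u^3$. We shall average \eqref{reflection} in $n$ with a suitable weight, whose construction is deferred to Appendix \ref{app}.

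\begin{lem}\label{lemweight}
{\sl There is a polynomial $P$ in $n_1^2,n_2^2,n_3^2$, positive on $\Sp$, such that
$$
A(n)\eqdef\alpha(n)\,v(n)\otimes v(n)\with\alpha(n)\eqdef(n\cdot e)^2P(n)
$$
satisfies, for some constants $c_1,c_2$,
$$
\int_{\Sp}\f{A(n)z\cdot z}{|n\cdot e|}\,dn=c_1|z|^2\quad\hbox{for }\ z\in\R^3,\qquad
\int_{\Sp}\f{A(n)z\cdot z}{|n_3|}\,dn=c_2|z|^2\quad\hbox{for }\ z\perp e_3.
$$}
\end{lem}

\begin{defi}
{\sl For an even Schwartz function $h$ on $\R$, we set
\begin{equation}\label{defK}
\cK[h](x)\eqdef\int_{\Sp}A(n)\,h(n\cdot x)\,dn
=\f1\pi\int_{\R^3}e^{ix\cdot\xi}A\Bigl(\f\xi{|\xi|}\Bigr)\f{\wh h(|\xi|)}{|\xi|^2}\,d\xi.
\end{equation}}
\end{defi}

The second equality follows from Fourier inversion and polar coordinates, since $A$ and $h$ are even. Note that $\cK[h_\ell]=\cK[h]_\ell$.

We fix two real even Schwartz functions $\varphi$ and $g$ on $\R$ with spectrum in $[-2,2]$, such that $\wh\varphi=1$ on $[-1,1]$, $g\geq0$ on $\R$, and $g>0$ on $[-2,2]$. For $0<\ell\leq L$, we shall use
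\begin{equation}\label{twoh}
h=\varphi_\ell-\varphi_L\qquad\hbox{or}\qquad h=g_\ell-g_\ell*\varphi_L.
\end{equation}
In both cases $\wh h(\sigma)$ is supported in $\{1/L\leq|\sigma|\leq2/\ell\}$, and $|\wh h^{(m)}(\sigma)|\leq C_m|\sigma|^{-m}$ for all $m$. A dyadic partition of unity in \eqref{defK} therefore gives
\begin{equation}\label{dyadic}
\cK[h](x)=\sum_{\rho}\rho^{-1}\Phi^\rho(x/\rho)\with\wh{\Phi^\rho}(\xi)=A\Bigl(\f\xi{|\xi|}\Bigr)\eta^\rho(|\xi|).
\end{equation}
Here $\rho$ runs over the numbers $2^m\ell$ in $[\ell,L]$, and the $\eta^\rho$ are smooth functions supported in $[\f14,4]$, with all derivatives bounded independently of $\rho,\ell,L$.

Let $K\eqdef\cK[\varphi]$. As $\int\varphi=1$, we have for $x\neq0$
$$
\Gamma(x)\eqdef\lim_{\ell\to0}K_\ell(x)=\f1{|x|}\int_{\Sp\cap x^\perp}A(n)\,ds(n)\geq0.
$$

\begin{lem}\label{lemkernel}
{\sl The kernel $K-\Gamma$ and its derivatives decay rapidly in $\{|x|\geq1\}$. In particular,
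\begin{equation}\label{defF}
K_\ell=\Gamma\,{\bf 1}_{|x|>\ell}+F_\ell\with F\eqdef K-\Gamma\,{\bf 1}_{|x|>1}\andf|F|\lesssim\omega.
\end{equation}
Moreover, there are $c,C>0$ such that for $0<\ell\leq L$,
\begin{equation}\label{lower}
\cK[g_\ell-g_\ell*\varphi_L]\geq\bigl(c\,\ell^{-1}{\bf 1}_{B_{2\ell}}-C\omega_L\bigr)\Id.
\end{equation}}
\end{lem}

\begin{proof}
The function $H=K_{1/2}-K$ is in the Schwartz class, and $\Gamma-K=\sum_{m\geq0}H_{2^{-m}}$ away from the origin. This proves the decay. Since $K$ is bounded and $\Gamma$ is homogeneous of degree $-1$, \eqref{defF} follows.

For $|x|\geq2L$, \eqref{dyadic} bounds the norm of the left-hand side of \eqref{lower} by $C\sum_{\rho\leq L}\rho|x|^{-2}\lesssim\omega_L(x)$. For $|x|\leq2L$, we use the first formula of \eqref{defK}. It gives $|\cK[g_\ell*\varphi_L]|\lesssim L^{-1}\lesssim\omega_L$, as well as
$$
\cK[g_\ell]\geq\ell^{-1}{\bf 1}_{B_{2\ell}}\,\min_{[-2,2]}g\,\int_{\Sp}A(n)\,dn.
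$$
The last matrix is positive definite, because $v$ maps $\Sp$ onto itself and $\alpha>0$ almost everywhere.
\end{proof}

The kernel $F$ is matrix valued, while the energy balance only accepts scalar weights. The next proposition says that the integral of $F$ along rays is scalar, up to an error controlled by $\Gamma$.

\begin{prop}\label{propW}
{\sl Let $W(\theta)\eqdef\int_0^\infty F(s\theta)\,ds$ for $\theta\in\Sp$. There exist a smooth positive function $w$ on $\Sp$ and $\nu\in\,]0,1[$ such that
\begin{equation}\label{Loj}
\bigl|W(\theta)z\cdot z-w(\theta)|z|^2\bigr|\lesssim\bigl(\Gamma(\theta)z\cdot z\bigr)^\nu|z|^{2-2\nu}\quad\hbox{for }\ \theta\in\Sp,\ z\in\R^3.
\end{equation}}
\end{prop}

\begin{proof}
By Lemma \ref{lemkernel}, $W$ is smooth, and it is even. Let $Z$ be the set of $(\theta,z)\in\Sp\times\Sp$ with $\Gamma(\theta)z\cdot z=0$. We claim that $Z$ is the union of the three sets
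\begin{equation}\label{zeroset}
\{\theta=\pm e\},\qquad\{\theta=\pm e_3,\ z\perp e_3\},\qquad\{\theta\perp e_3,\ z=\pm\theta\}.
\end{equation}
Indeed $\Gamma(\pm e)=0$. If $\theta\neq\pm e$, then $\alpha$ has only two zeros on the circle $\Sp\cap\theta^\perp$, so that $(\theta,z)\in Z$ if and only if $v(n)\cdot z=0$ on this circle. Write $e_3=\theta_3\theta+e'$. When $n$ describes the circle, $v(n)-\theta_3\theta=e'-2(e'\cdot n)n$ describes the whole circle of radius $|e'|$ in $\theta^\perp$. Thus the condition becomes
$$
\theta_3\,(\theta\cdot z)=0\andf|e'|\,\bigl|z-(\theta\cdot z)\theta\bigr|=0,
$$
which proves the claim.

For $(\theta,z)\in Z$, the smooth function $A(n)z\cdot z$ vanishes where $n\cdot\theta=0$. Hence Fubini's theorem applies and gives
\begin{equation}\label{WonZ}
W(\theta)z\cdot z=\int_0^\infty\!\!\int_{\Sp}\bigl(A(n)z\cdot z\bigr)\varphi(s\,n\cdot\theta)\,dn\,ds
=\f12\int_{\Sp}\f{A(n)z\cdot z}{|n\cdot\theta|}\,dn>0.
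\end{equation}
We may therefore choose a smooth positive $w$ such that $w(\theta)=W(\theta)\theta\cdot\theta$ on the equator $\{\theta_3=0\}$ and $w(\pm e_3)=W(e_3)e_1\cdot e_1$. By \eqref{zeroset}, \eqref{WonZ} and Lemma \ref{lemweight}, the Lipschitz function $W(\theta)z\cdot z-w(\theta)$ vanishes on $Z$.

Finally, $\Gamma(\theta)z\cdot z$ is real analytic on the compact manifold $\Sp\times\Sp$. The \L ojasiewicz inequality \cite{Loj} then provides $\nu\in\,]0,1[$ such that ${\rm dist}((\theta,z),Z)\lesssim(\Gamma(\theta)z\cdot z)^\nu$. This gives \eqref{Loj} for $|z|=1$, and the general case follows by homogeneity.
\end{proof}

From now on, $W$ and $w$ are extended to $\R^3\setminus\{0\}$ as homogeneous functions of degree zero. We fix a smooth radial function $\chi\geq0$, supported in $\{1\leq|x|\leq2\}$, with $\int_0^\infty\chi(s\theta)\,ds=1$. For an interval of scales $J=[a,b]$ and a kernel $G$, we define
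$$
G_J\eqdef\f1N\int_a^bG_\ell\,\f{d\ell}\ell\with N=\ln(b/a).
$$

\begin{lem}\label{lemaverage}
{\sl There hold $0\leq\chi_J\leq(N|x|)^{-1}{\bf 1}_{a\leq|x|\leq2b}$ and
$$
|F_J-W\chi_J|+|\omega_J-\chi_J|\lesssim N^{-1}(\omega_a+\omega_b).
$$}
\end{lem}

\begin{proof}
With $\theta=x/|x|$, a change of variable gives
$$
G_J(x)=\f1{N|x|}\int_{|x|/b}^{|x|/a}G(s\theta)\,ds,
$$
whence the first assertion. Now let $G$ be $F-W\chi$ or $\omega-\chi$. Then $|G|\lesssim\omega$ and $\int_0^\infty G(s\theta)\,ds=0$, so that $|\int_0^yG(s\theta)\,ds|\lesssim\min(y,1/y)$. It remains to note that $|x|^{-1}\min(|x|/a,a/|x|)\leq4\omega_a(x)$.
\end{proof}

\section{Sketch of the proof}\label{secsketch}

We argue by contradiction. Suppose that $T\eqdef T^\ast$ is finite and that the conclusion of Theorem \ref{thmmain} or of Theorem \ref{thmbesov} fails. After moving the origin of time and permuting the coordinates, we may assume that $u\in C([0,T[\,;H^m)$ for every $m$, and that one of the following holds:
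\begin{align*}
(H_1)\qquad&\pa_eu^3\in L^q(]0,T[\,;L^r_{\rm ul})\ \hbox{ with }\ e\in\{e_1,e_3\},&&\hbox{and we set }\ \delta\eqdef2-3/r;\\
(H_2)\qquad&u^3\in L^q(]0,T[\,;\dot B^{-s}_{\infty,\infty}),&&\hbox{and we set }\ \delta\eqdef1-s,\ e\eqdef e_3.
\end{align*}
In both cases $\delta>3/q$. We fix
\begin{equation}\label{defmu}
\mu\eqdef\f12\Bigl(\delta-\f3q\Bigr)\in\,]0,1]\andf\gamma\eqdef\f\mu{50},
\end{equation}
and we study the scaling invariant quantity
$$
E(t,x,\rho)\eqdef\f1\rho\int_{B_\rho(x)}|u(t,y)|^2\,dy.
$$
The energy equality only gives $E\leq\|u_0\|_{L^2}^2/\rho$. We improve this bound in two stages.

\begin{prop}\label{propalmost}
{\sl Under $(H_1)$ or $(H_2)$, $\rho^\gamma E(t,x,\rho)$ is bounded for $t<T$, $x\in\R^3$, $\rho>0$.}
\end{prop}

\begin{prop}\label{propcritical}
{\sl Under $(H_1)$ or $(H_2)$, $E(t,x,\rho)$ is bounded for $t<T$, $x\in\R^3$, $\rho>0$.}
\end{prop}

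Let us explain the mechanism. By \eqref{reflection}, the equation for $u^3$ shows that $\int\cK[h]:(u\otimes u)$ is small after averaging over a time interval of length $\tau$. In view of \eqref{lower}, a large value of $E$ at one scale then forces a comparable value at much larger scales, provided that it has lasted for a time $\tau$. The local energy balance shows that a nearly maximal value $E$ at scale $\ell$ has lasted for about $\ell^2/E$, and this is just long enough. This time may be as short as $\ell^3$, which is the origin of the condition $\delta>3/q$.

These two estimates are proved in Section \ref{secflux}. They lose a constant factor at each change of scale, which is harmless for Proposition \ref{propalmost}; see Section \ref{secalmost}. In Section \ref{seccritical} we remove this loss by means of Proposition \ref{propW}, and obtain Proposition \ref{propcritical}.

To conclude, we need the following Liouville type lemma, proved in Appendix \ref{app}, and the classical $\varepsilon$-regularity theorem.

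\begin{lem}\label{lemLiouville}
{\sl Let $V$ be a distributional solution of the Navier-Stokes equations on $]-\infty,0[\,\times\R^3$ such that
\begin{equation}\label{typeI}
\|V\|^2_{L^\infty(]-R^2,0[;L^2(B_R))}+\|\na V\|_{L^2(Q_R)}^2\leq CR\quad\hbox{for all }\ R>0.
\end{equation}
If $V^3=0$, then $V=0$.}
\end{lem}

\begin{thm}[\cite{CKN,Lin}]\label{thmCKN}
{\sl There is $\varepsilon_0>0$ such that every suitable weak solution $(u,p)$ in $Q_1$ with $\int_{Q_1}(|u|^3+|p|^{\f32})\,dx\,dt\leq\varepsilon_0$ has $u\in L^\infty(Q_{1/2})$.}
\end{thm}

We also recall the usual local decomposition of $p=(-\D)^{-1}\dive\dive(u\otimes u)$. For $R\geq4$, we split $u\otimes u$ into its restrictions to $B_R$ and to the complement. The Calder\'on-Zygmund theorem for the first part, and the decay of the gradient of the kernel for the second, give a function $c_R(t)$ such that
\begin{equation}\label{pressure}
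\|p(t)-c_R(t)\|_{L^{\f32}(B_2)}\lesssim\|u(t)\|_{L^3(B_R)}^2+\int_{|y|>R}\f{|u(t,y)|^2}{|y|^4}\,dy.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thmmain} and \ref{thmbesov}]
By the energy equality, $|u|^3+|p|^{\f32}$ is integrable on $]0,T[\,\times\R^3$. So Theorem \ref{thmCKN} shows that $u$ is bounded up to time $T$ outside a large ball. To contradict the maximality of $T$, it is thus enough to prove that $u$ is bounded near any given point $(T,x_0)$. We translate this point to the origin.

By Proposition \ref{propcritical} and Lemma \ref{lemenergy} below with $\beta=0$, the fields $\cS_\lambda u$ satisfy the inequality in \eqref{typeI} for $\lambda R\leq\min(1,\sqrt T)$, with a constant independent of $\lambda$ and $R$. Hence, as $\lambda\to0$, they are bounded in $L^{\f{10}3}(Q_R)$ for every $R$. By \eqref{pressure}, their pressures are bounded in $L^{\f32}(Q_R)$ modulo functions of time. The Aubin-Lions lemma now shows that any sequence $\lambda_k\to0$ has a subsequence along which $\cS_{\lambda_k}u$ converges in $L^3(Q_R)$ for every $R$. Each limit solves the Navier-Stokes equations and satisfies \eqref{typeI}.

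We claim that one of these limits has zero third component. Let $U$ be any of them. The norm in $(H_1)$ or $(H_2)$ of $\cS_\lambda u$ is $O(\lambda^{\delta-2/q})$, which tends to zero. Under $(H_2)$ this gives $U^3=0$. Under $(H_1)$ it gives $\pa_eU^3=0$. Then $U^3$ depends on two space variables only, and \eqref{typeI} and Ladyzhenskaya's inequality yield $U^3\in L^4(Q_1')$, where $Q'_\rho$ is the parabolic cylinder in these two variables. By H\"older's inequality, for fixed $R$,
$$
\int_{Q_R}|\cS_\kappa U^3|^3\,dx\,dt\leq\f{2R}\kappa\int_{Q'_{\kappa R}}|U^3|^3\lesssim R^2\|U^3\|_{L^4(Q'_{\kappa R})}^3\longrightarrow0\quad\hbox{as }\ \kappa\to0.
$$
Each $\cS_\kappa U$ is again a limit of rescalings of $u$. A diagonal argument thus provides $\lambda_k\to0$ such that $\cS_{\lambda_k}u^3\to0$ in every $L^3(Q_R)$, which proves the claim.

By Lemma \ref{lemLiouville}, this limit vanishes. So $\cS_{\lambda_k}u\to0$ in every $L^3(Q_R)$ along some sequence. By \eqref{pressure} and Proposition \ref{propcritical}, the norm in $L^{\f32}(Q_1)$ of the corresponding pressure, modulo functions of time, is at most
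$$
C\|\cS_{\lambda_k}u\|_{L^3(Q_R)}^2+CR^{-3}.
$$
We take $R$ large, then $k$ large, and apply Theorem \ref{thmCKN}. It follows that $u$ is bounded near $(T,x_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{col}]
For almost every $t_0\in\,]0,T[$, $u(t_0)$ belongs to $H^1$ and the energy inequality holds from $t_0$. By weak-strong uniqueness, $u$ coincides with the maximal strong solution issued from $u(t_0)$ as long as the latter exists. By Theorem \ref{thmmain}, this solution lives beyond $T$.
\end{proof}

\section{Estimates of the local energy and of the momentum flux}\label{secflux}

In this section we fix $T'<T$, $\beta\in[0,1[$ and $M\geq1$, and we assume that
\begin{equation}\label{morrey}
E(t,x,\rho)\leq\Theta(\rho)\eqdef M\rho^{-\beta}\quad\hbox{for }\ t\in[0,T'],\ x\in\R^3,\ \rho>0.
\end{equation}
All the constants in this section are independent of $M$ and $T'$. We introduce the increasing function
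$$
\tau_\ast(\ell)\eqdef\ell^2\,\Theta(\ell)^{-1-\beta}.
$$
The classical local energy estimate (see \cite{LR}) uses \eqref{morrey} at the scale $\ell$ only, and is valid during a time $\ell^2\Theta(\ell)^{-2}$. This would be too short for our purpose. We reach $\tau_\ast(\ell)$ by using \eqref{morrey} at a smaller scale as well.

\begin{lem}\label{lemenergy}
{\sl Let $\ell\in\,]0,1]$, $x\in\R^3$, and let $I\subset[0,T']$ be an interval of length $\tau\leq\tau_\ast(\ell)$. Then
\begin{equation}\label{dissipation}
\f1\ell\int_I\int_{B_\ell(x)}|\na u|^2\,dy\,dt+\f1{\ell^2}\int_I\int_{B_\ell(x)}|u|^3\,dy\,dt\lesssim\Theta(\ell).
\end{equation}
Moreover, if $\phi\geq0$ is smooth and supported in $\overline{B_2}$, then for $t'\leq t$ in $I$,
\begin{equation}\label{frozen}
\int\phi_\ell(y)|u(t,x+y)|^2\,dy\leq\int\phi_\ell(y)|u(t',x+y)|^2\,dy+C_\phi\Bigl(\f\tau{\tau_\ast(\ell)}\Bigr)^{\f14}\Theta(\ell).
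\end{equation}}
\end{lem}

\begin{proof}
Set $\Theta=\Theta(\ell)\geq1$ and $\sigma=\tau/\tau_\ast(\ell)\leq1$. Replacing $u$ by $\cS_\ell u$, we may assume that $\ell=1$, that $\tau=\sigma\Theta^{-1-\beta}$, and that the energy in any ball of radius $\rho$ is at most $\Theta\rho^{1-\beta}$. Let
$$
D\eqdef\sup_x\int_I\int_{B_1(x)}|\na u|^2\,dy\,dt\andf G\eqdef\sup_x\int_I\int_{B_1(x)}|u|^3\,dy\,dt.
$$
Both are finite. We cover $B_1(x)$ by disjoint cubes $Q\subset B_3(x)$ of side $\Theta^{-\f12}$. The energies $m_Q=\int_Q|u|^2$ satisfy $m_Q\lesssim\Theta^{\f{1+\beta}2}$ and $\sum_Qm_Q\lesssim\Theta$. The Gagliardo-Nirenberg inequality on each cube, followed by H\"older's inequality, gives
\begin{align*}
\int_{B_1(x)}|u|^3\,dy&\lesssim\sum_Q\Bigl(m_Q^{\f34}\|\na u\|_{L^2(Q)}^{\f32}+\Theta^{\f34}m_Q^{\f32}\Bigr)\\
&\lesssim\Bigl(\sum_Qm_Q^3\Bigr)^{\f14}\|\na u\|_{L^2(B_3(x))}^{\f32}+\Theta^{2+\beta}
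\lesssim\Theta^{\f{2+\beta}4}\|\na u\|_{L^2(B_3(x))}^{\f32}+\Theta^{2+\beta}.
\end{align*}
Since $\tau\Theta^{2+\beta}=\sigma\Theta$, an integration over $I$ yields
\begin{equation}\label{cubic}
G\lesssim(\sigma\Theta)^{\f14}D^{\f34}+\sigma\Theta.
\end{equation}

Next, after translating $x$ to the origin, we write the local energy balance:
\begin{align*}
\int\phi|u(t)|^2+2\int_{t'}^t\!\int\phi|\na u|^2={}&\int\phi|u(t')|^2\\
&+\int_{t'}^t\!\int\Bigl(|u|^2\D\phi+\bigl(|u|^2+2(p-c_4)\bigr)u\cdot\na\phi\Bigr).
\end{align*}
The last term of \eqref{pressure} with $R=4$ is $O(\Theta)$. Hence the second line is bounded by
\begin{equation}\label{fluxbound}
C_\phi\bigl(\tau\Theta+G+\tau\Theta^{\f32}\bigr)\leq C_\phi(G+2\sigma\Theta).
\end{equation}
Choosing $\phi=1$ on $B_1$ and taking the supremum in $x$, we get $D\lesssim\Theta+G$. By \eqref{cubic} and Young's inequality, this implies $D\lesssim\Theta$, and then $G\lesssim\sigma^{\f14}\Theta$. This proves \eqref{dissipation}, and \eqref{frozen} follows from \eqref{fluxbound}.
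\end{proof}

For an interval $I$ of length $\tau$, let $\zeta_I$ be a smooth probability density supported in $I$, with $\zeta_I\lesssim\tau^{-1}$ and $|\zeta_I'|\lesssim\tau^{-2}$. Given $x\in\R^3$, we define the averaged momentum flux
\begin{equation}\label{defS}
S(y)\eqdef\int\zeta_I(t)\,(u\otimes u)(t,x+y)\,dt.
\end{equation}
It is a nonnegative symmetric matrix. A decomposition into dyadic shells shows that
\begin{equation}\label{tail}
\int\omega_L\tr S\,dy\lesssim\sup\bigl\{E(t,x,\rho):\ t\in I,\ \rho\geq L\bigr\}.
\end{equation}
The next lemma is the only place where $(H_1)$ or $(H_2)$ enters the proof of Propositions \ref{propalmost} and \ref{propcritical}.

\begin{lem}\label{lemflux}
{\sl Assume $(H_1)$ or $(H_2)$. Let $0<\ell\leq L\leq1$, and let $I\subset[0,T']$ be an interval whose length satisfies
\begin{equation}\label{window}
L^{3+\mu}\leq\tau\leq\tau_\ast(\ell).
\end{equation}
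Then
\begin{gather}
\f1\ell\int_{B_{2\ell}}\tr S\,dy\lesssim\int\omega_L\tr S\,dy+\f{L^{2+\mu}}\tau,\label{rough}\\
\int F_\ell:S\,dy+\int_{\ell<|y|\leq L}\Gamma:S\,dy\leq\int F_L:S\,dy+C\,\f{L^{2+\mu}}\tau.\label{monotone}
\end{gather}}
\end{lem}

\begin{proof}
In view of Lemma \ref{lemkernel}, it is enough to show that $|\int\cK[h]:S\,dy|\lesssim L^{2+\mu}/\tau$ for the two functions \eqref{twoh}. By \eqref{dyadic}, this follows by summation from
\begin{equation}\label{oneblock}
\Bigl|\int\rho^{-1}\Phi^\rho(y/\rho):S(y)\,dy\Bigr|\lesssim\rho^\mu\Lambda\with\Lambda\eqdef\f{\rho^2}\tau,\quad\hbox{for }\ \ell\leq\rho\leq L.
\end{equation}
Set $\Theta=\Theta(\rho)$. By \eqref{window} we have $\rho^{3+\mu}\leq\tau\leq\tau_\ast(\rho)$, and in particular $\Lambda\geq\Theta\geq1$.

We translate $x$ to the origin and replace $u$ by $\cS_\rho u$, still denoted by $u$. The time interval now has length $1/\Lambda$, and we write $\langle\cdot\rangle$ for the mean value over it. Lemma \ref{lemenergy} at the scale $\rho$ reads
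\begin{equation}\label{means}
\sup_y\Bigl\langle\int_{B_1(y)}\bigl(|\na u|^2+|u|^3\bigr)\Bigr\rangle\lesssim\Lambda\Theta.
\end{equation}
For the rescaled solution, let $a(t)$ be $\|\pa_eu^3(t)\|_{L^{3/2}_{\rm ul}}$ under $(H_1)$, and $\|u^3(t)\|_{\dot B^{-s}_{\infty,\infty}}$ under $(H_2)$. By scaling and \eqref{defmu}, with the usual convention if $q=\infty$,
\begin{equation}\label{smalla}
\langle a^q\rangle^{\f1q}\lesssim\rho^\delta\tau^{-\f1q}\leq\rho^{\delta-\f{3+\mu}q}\leq\rho^\mu.
\end{equation}

With $n=\xi/|\xi|$, the third equation of $(NS)$ is
$$
(\pa_t+|\xi|^2)\wh{u^3}=-i|\xi|\,(e_3-n_3n)\cdot\wh{u\otimes u}\,n.
$$
Together with \eqref{reflection}, this gives
\begin{equation}\label{key}
A(n):\wh{u\otimes u}=\alpha(n)\,\wh{(u^3)^2}-\f{4i\,\alpha(n)\,n_3}{|\xi|}\,(\pa_t+|\xi|^2)\wh{u^3}.
\end{equation}
Since $\alpha(n)$ is divisible by $n\cdot e$, Plancherel's formula leads to
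\begin{equation}\label{keyx}
\int\Phi^\rho:(u\otimes u)\,dy=\int\pa_e\psi_0\,(u^3)^2\,dy+\int\pa_e\psi_1\,(\pa_t-\D)u^3\,dy,
\end{equation}
where $\psi_0$ and $\psi_1$ lie in a bounded subset of the Schwartz class and have spectrum in $\{\f14\leq|\xi|\leq4\}$. We integrate \eqref{keyx} against the rescaled density $\zeta_I$, which produces the integral in \eqref{oneblock}.

\smallskip
\noindent$\bullet$ \underline{The linear term.} Under either hypothesis,
$$
\Bigl|\int\pa_e\psi_1\,u^3\,dy\Bigr|+\Bigl|\int\pa_e\D\psi_1\,u^3\,dy\Bigr|\lesssim a(t).
$$
After an integration by parts in time, the contribution of the last term of \eqref{keyx} is therefore at most $C(\Lambda+1)\langle a\rangle\lesssim\rho^\mu\Lambda$.

\smallskip
\noindent$\bullet$ \underline{The quadratic term under $(H_1)$.} It equals $-2\int\psi_0\,u^3\pa_eu^3\,dy$. Since $q>\f32$, H\"older's inequality, \eqref{means} and \eqref{smalla} give, for every $y$,
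$$
\Bigl\langle\int_{B_1(y)}|u^3|\,|\pa_eu^3|\Bigr\rangle\lesssim\rho^\mu(\Lambda\Theta)^{\f13}\leq\rho^\mu\Lambda.
$$

\noindent$\bullet$ \underline{The quadratic term under $(H_2)$.} Let $\varepsilon\in\,]0,1]$. We have $\|e^{\varepsilon\D}u^3\|_{L^\infty}\lesssim a\,\varepsilon^{-\f s2}$. We estimate $u^3-e^{\varepsilon\D}u^3$ by Taylor's formula and \eqref{means}. Since $q>3$ and $s<1$, we obtain, for every $y$,
$$
\Bigl\langle\int_{B_1(y)}(u^3)^2\Bigr\rangle\lesssim\varepsilon^{-s}\langle a^2\rangle+\varepsilon\Lambda\Theta\lesssim\varepsilon^{-1}\rho^{2\mu}+\varepsilon\Lambda^2.
$$
The choice $\varepsilon=\rho^\mu/\Lambda$ gives again the bound $C\rho^\mu\Lambda$.

\smallskip
In both cases we sum over $y\in\Z^3$, using the decay of $\psi_0$ and $\pa_e\psi_0$, and we arrive at \eqref{oneblock}.
\end{proof}

\section{The almost critical estimate of the local energy}\label{secalmost}

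\begin{proof}[Proof of Proposition \ref{propalmost}]
For $T'<T$, the number
$$
M\eqdef\sup\bigl\{\rho^\gamma E(t,x,\rho):\ t\leq T',\ x\in\R^3,\ \rho>0\bigr\}
$$
is finite, because $u$ is bounded in $L^2\cap L^\infty$ on $[0,T']$. We have to bound it independently of $T'$. We may assume that $M$ is large, so that \eqref{morrey} holds with $\beta=\gamma$.

Choose $t\leq T'$, $x$ and $\ell$ such that $E(t,x,\ell)\geq\f12\Theta$, where $\Theta\eqdef M\ell^{-\gamma}$. The energy equality gives
\begin{equation}\label{start}
\Theta\leq2\|u_0\|_{L^2}^2\,\ell^{-1},\qquad\hbox{that is,}\qquad\ell^{1-\gamma}\leq2\|u_0\|_{L^2}^2\,M^{-1}.
\end{equation}
Thus $\ell$ is as small as we wish if $M$ is large. Furthermore $t\geq T/2$ for large $M$, since $u$ is bounded on $[0,T/2]$.

Let $I=[t-\tau,t]$ with $\tau=\sigma\tau_\ast(\ell)$. We apply \eqref{frozen} with ${\bf 1}_{B_1}\leq\phi\leq{\bf 1}_{B_2}$, and we fix $\sigma\leq1$ so that $C_\phi\sigma^{\f14}\leq\f14$. After averaging in $t'$, we find that the matrix \eqref{defS} satisfies
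$$
\f1\ell\int_{B_{2\ell}}\tr S\,dy\geq\f\Theta4.
$$
Let $L=R\ell$, where $R\geq1$ will be chosen independently of $M$. By \eqref{start} we have $\tau\gtrsim\ell^{3+\gamma}$. Since $\gamma<\mu$, the condition \eqref{window} holds as soon as $\ell$ is small in terms of $R$. Then \eqref{rough}, \eqref{tail} and \eqref{start} imply
$$
\Theta\leq CM(R\ell)^{-\gamma}+CR^{2+\mu}\ell^\mu\Theta^{1+\gamma}\leq C\bigl(R^{-\gamma}+R^{2+\mu}\ell^{\mu-\gamma}\bigr)\Theta,
$$
with $C$ independent of $M$, $T'$ and $R$. We fix $R$ so that $CR^{-\gamma}\leq\f12$. The inequality is then false for small $\ell$. Hence $\ell$ is bounded from below independently of $T'$, and \eqref{start} bounds $M$.
\end{proof}

\section{The critical estimate of the local energy}\label{seccritical}

Proposition \ref{propalmost} allows us to use Lemmas \ref{lemenergy} and \ref{lemflux} on one and the same time interval for a large number $N$ of dyadic scales. On average over these scales, the nonnegative term containing $\Gamma$ in \eqref{monotone} has relative size $1/N$. By Proposition \ref{propW}, the matrix weight $F$ can then be traded for a scalar one, with a summable error.

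\begin{proof}[Proof of Proposition \ref{propcritical}]
We now know that \eqref{morrey} holds with $\beta=\gamma$ and a fixed $M$, for all $T'<T$. The constants below may depend on $M$. For $k\geq0$, let
$$
\ell_k\eqdef\exp\bigl(-(1+\gamma)^k\bigr),\quad J_k\eqdef[\ell_{k+1},\ell_k],\quad
N_k\eqdef\ln\f{\ell_k}{\ell_{k+1}}=\gamma(1+\gamma)^k,\quad\tau_k\eqdef\ell_{k+2}^{2+10\gamma}.
$$
We consider the finite quantities
\begin{align*}
X_k&\eqdef1+\sup\bigl\{E(t,x,\rho):\ t<T,\ x\in\R^3,\ \rho\geq\ell_k\bigr\},\\
Y_k&\eqdef\sup\Bigl\{\int w(y)\chi_{J_k}(y)\,|u(t,x+y)|^2\,dy:\ t<T,\ x\in\R^3\Bigr\}.
\end{align*}
We are going to prove that, for all large $k$,
\begin{equation}\label{recursion}
Y_{k+1}\leq Y_k+CN_k^{-\nu}X_{k+2}\andf X_{k+2}\leq\max\bigl(X_{k+1},\,C(1+Y_k)\bigr).
\end{equation}

Let us first check the size of the error terms. Since $\gamma\leq\f1{50}$, we have $(2+10\gamma)(1+\gamma)^2\leq2+15\gamma$, so that $\tau_k\geq\ell_k^{2+15\gamma}$. We also have $\tau_\ast(\ell)\gtrsim\ell^{2+2\gamma}$ for $\ell\leq1$. Hence, for large $k$ and $\ell_{k+2}\leq\ell\leq L\leq\ell_k$, the condition \eqref{window} holds with $\tau=\tau_k$, and
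\begin{equation}\label{errors}
\f{L^{2+\mu}}{\tau_k}+\Bigl(\f{\tau_k}{\tau_\ast(\ell)}\Bigr)^{\f14}\Theta(\ell)\lesssim\ell_k^{35\gamma}+\ell_{k+2}^{\gamma}\lesssim N_k^{-1}.
\end{equation}
Fix $x\in\R^3$ and $t\in[T/2,T[$, and define $S$ by \eqref{defS} with $I=[t-\tau_k,t]$. By \eqref{tail},
\begin{equation}\label{tailk}
\int\omega_\ell\tr S\,dy\lesssim X_{k+2}\quad\hbox{for }\ \ell\geq\ell_{k+2}.
\end{equation}

\noindent$\bullet$ \underline{The estimate of $Y_{k+1}$.}

We first apply \eqref{monotone} with $\ell=\ell_{k+2}$ and $L=\ell_k$. Using $|F|\lesssim\omega$ and \eqref{tailk}, which also controls the shell $\ell_k<|y|\leq2\ell_k$, we get
\begin{equation}\label{defect}
\int_{\ell_{k+2}\leq|y|\leq2\ell_k}\Gamma:S\,dy\lesssim X_{k+2}.
\end{equation}
Next we drop the term containing $\Gamma$ in \eqref{monotone}, and we average over $\ell\in J_{k+1}$ and $L\in J_k$ with respect to $d\ell/\ell$ and $dL/L$. Lemma \ref{lemaverage}, \eqref{errors} and \eqref{tailk} give
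\begin{equation}\label{matrixmono}
\int\chi_{J_{k+1}}W:S\,dy\leq\int\chi_{J_k}W:S\,dy+CN_k^{-1}X_{k+2}.
\end{equation}

Let $m$ be $k$ or $k+1$. We use \eqref{Loj} with $z=u(t',x+y)$, and then H\"older's inequality for the measure $\zeta_I(t')\chi_{J_m}(y)\,dy\,dt'$. Since $\Gamma(y/|y|)=|y|\Gamma(y)$, we find
\begin{align*}
\Bigl|\int\chi_{J_m}\bigl(W:S-w\tr S\bigr)\,dy\Bigr|
&\lesssim\Bigl(\int|y|\chi_{J_m}\Gamma:S\,dy\Bigr)^\nu\Bigl(\int\chi_{J_m}\tr S\,dy\Bigr)^{1-\nu}\\
&\lesssim\bigl(N_k^{-1}X_{k+2}\bigr)^\nu X_{k+2}^{1-\nu}.
\end{align*}
In the last step we used the first part of Lemma \ref{lemaverage} with \eqref{defect}, and $\chi\lesssim\omega$ with \eqref{tailk}. Thus \eqref{matrixmono} turns into an inequality with scalar weights:
\begin{equation}\label{scalarmono}
\int w\chi_{J_{k+1}}\tr S\,dy\leq\int w\chi_{J_k}\tr S\,dy+CN_k^{-\nu}X_{k+2}\leq Y_k+CN_k^{-\nu}X_{k+2}.
\end{equation}
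Finally we apply \eqref{frozen} with $\phi=w\chi$, and we average over $\ell\in J_{k+1}$ and $t'\in I$. By \eqref{errors},
$$
\int w\chi_{J_{k+1}}|u(t,x+y)|^2\,dy\leq\int w\chi_{J_{k+1}}\tr S\,dy+CN_k^{-1}.
$$
For $t\leq T/2$ the left-hand side is $O(\ell_k^2)$, because $u$ is bounded. Together with \eqref{scalarmono}, this proves the first inequality of \eqref{recursion}.

\smallskip
\noindent$\bullet$ \underline{The estimate of $X_{k+2}$.}

Let $\ell\in J_{k+1}$ and $L\in J_k$. By \eqref{frozen} with ${\bf 1}_{B_1}\leq\phi\leq{\bf 1}_{B_2}$, \eqref{rough} and \eqref{errors},
$$
E(t,x,\ell)\leq\f1\ell\int_{B_{2\ell}}\tr S\,dy+C\lesssim\int\omega_L\tr S\,dy+1.
$$
We average in $L$. Lemma \ref{lemaverage}, \eqref{tailk} and the positivity of $w$ yield
$$
E(t,x,\ell)\lesssim1+Y_k+N_k^{-1}X_{k+2},
$$
and this is also true for $t\leq T/2$. So either $X_{k+2}=X_{k+1}$, or $X_{k+2}\lesssim1+Y_k+N_k^{-1}X_{k+2}$. For large $k$ the last term can be absorbed, which proves the second inequality of \eqref{recursion}.

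\smallskip
To conclude, let \eqref{recursion} hold for $k\geq k_0$, and set $Y_k^\ast\eqdef1+\max_{k_0\leq m\leq k}Y_m$. By induction, the second inequality gives $X_{k+2}\leq C_1Y^\ast_k$ with $C_1=\max(C,X_{k_0+1})$. The first one then gives
$$
Y^\ast_{k+1}\leq\bigl(1+CC_1N_k^{-\nu}\bigr)Y^\ast_k.
$$
Since $N_k$ grows geometrically, the sequence $Y_k^\ast$ is bounded, and so is $X_k$. As $\ell_k\to0$, the proposition follows.
\end{proof}

\appendix

\section{The proof of Lemmas \ref{lemweight} and \ref{lemLiouville}}\label{app}

\begin{proof}[Proof of Lemma \ref{lemweight}]
We have $v(n)=(-2n_1n_3,\,-2n_2n_3,\,1-2n_3^2)$. Since $\alpha$ is even in each variable, the two quadratic forms in the statement are diagonal. We only have to make their diagonal coefficients equal.

If $e=e_3$, we take $P=1$. Then
\begin{gather*}
\int_{\Sp}|n_3|\,v_1^2\,dn=\int_{\Sp}|n_3|\,v_2^2\,dn=4\pi\int_0^12s^3(1-s^2)\,ds=\f{2\pi}3,\\
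\int_{\Sp}|n_3|\,v_3^2\,dn=4\pi\int_0^1s(1-2s^2)^2\,ds=\f{2\pi}3,
\end{gather*}
and both properties follow.

If $e=e_1$, the conditions are $\int_{\Sp}Pf_m\,dn=0$ for $m=1,2,3$, where
\begin{gather*}
f_1=|n_1|\,n_3^2\,(n_1^2-n_2^2),\qquad f_2=n_1^2\,|n_3|\,(n_1^2-n_2^2),\\
f_3=|n_1|\bigl((1-2n_3^2)^2-4n_1^2n_3^2\bigr).
\end{gather*}
When $P$ runs over the polynomials in $n_1^2,n_2^2,n_3^2$ that are positive on $\Sp$, the vectors $(\int Pf_m\,dn)_m$ form a convex subset of $\R^3$. Suppose that it does not contain the origin. Then there is $b\in\R^3\setminus\{0\}$ such that $\int P\sum_mb_mf_m\,dn\geq0$ for all these $P$. The $f_m$ are continuous and even in each variable, so the Stone-Weierstrass theorem gives
$$
b_1f_1+b_2f_2+b_3f_3\geq0\quad\hbox{on }\ \Sp.
$$
On the arc $\{n_1=n_2>0,\ n_3>0\}$, the functions $f_1$ and $f_2$ vanish, while $f_3$ is positive for small $n_3$ and negative for $n_3^2=\f12$. Hence $b_3=0$. In the positive octant we are left with
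$$
(n_1^2-n_2^2)(b_1n_3+b_2n_1)\geq0.
$$
The first factor changes sign across the arc, so the second one vanishes along it. This forces $b_1=b_2=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemLiouville}]
Let $\Omega=\pa_1V^2-\pa_2V^1$. By \eqref{typeI} and interpolation,
\begin{equation}\label{Vbounds}
\|V\|_{L^{\f{10}3}(Q_1)}+\|\Omega\|_{L^2(Q_1)}\leq C.
\end{equation}
Since $V^3=0$, we have $\pa_t\Omega+\dive(V\Omega)-\D\Omega=0$ in the sense of distributions. We mollify this equation in space. As $V$ is locally in $L^2_t(H^1)$ and $\Omega$ is locally in $L^2$, the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} shows that the mollified function solves the same equation, up to an error which tends to zero in $L^1_{\rm loc}$.

Let $H$ be a convex $C^2$ function with $H(0)=H'(0)=0$ and $H''$ compactly supported, and let $\widetilde H(s)=\int_0^s\sqrt{H''}$. The chain rule and a passage to the limit give
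$$
\pa_tH(\Omega)+\dive\bigl(VH(\Omega)\bigr)-\D H(\Omega)+|\na\widetilde H(\Omega)|^2\leq0.
$$

Suppose that $\Omega\in L^m(Q_\rho)$ for some $m\geq2$ and $\rho\leq1$, and set $b=\f7{10}m>1$. By \eqref{Vbounds} and H\"older's inequality, $(1+|V|)|\Omega|^b$ is integrable on $Q_\rho$. We test the last inequality with a cut-off function, and we let $H''(s)$ increase to $|s|^{b-2}$. This yields
$$
\bigl\||\Omega|^{\f b2}\bigr\|^2_{L^\infty(]-\rho^2/4,0[;L^2(B_{\rho/2}))}+\bigl\|\na|\Omega|^{\f b2}\bigr\|^2_{L^2(Q_{\rho/2})}
\leq C_{m,\rho}\int_{Q_\rho}(1+|V|)|\Omega|^b\,dx\,dt.
$$
In particular $|\Omega|^{\f b2}\in L^{\f{10}3}(Q_{\rho/2})$, that is, $\Omega\in L^{\f76m}(Q_{\rho/2})$.

We use this first with $(m,\rho)=(2,1)$, and then with $(m,\rho)=(\f73,\f12)$. The result is a bound for $\Omega$ in $L^\infty(]-\f1{16},0[\,;L^b(B_{1/4}))$ with $b=\f{49}{30}$, which depends only on the constant in \eqref{typeI}. It therefore applies to every $\cS_RV$, and gives
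$$
\int_{B_{R/4}}|\Omega(t)|^b\,dx\leq CR^{3-2b}\quad\hbox{for almost every }\ t\in\,]-R^2/16,0[.
$$
Since $b>\f32$, letting $R\to\infty$ shows that $\Omega=0$.

Thus $(V^1,V^2)$ has zero horizontal curl and zero horizontal divergence, so it is harmonic in $x_\h$. For fixed $x_\h$ and almost every $t$, the mean value inequality and \eqref{typeI} give, for large $R$,
$$
\int_{-R}^R|V(t,x_\h,x_3)|^2\,dx_3\lesssim R^{-2}\int_{B_{3R}}|V(t)|^2\,dx\lesssim R^{-1}.
$$
Hence $V=0$.
\end{proof}

\end{document}
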